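\documentclass{amsart}

\newtheorem*{thm}{Theorem}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{lem1}{Lemma 1}
\newtheorem*{lem2}{Lemma 2}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\asdim}{asdim}

\begin{document}

\title[Asymptotic dimension of one-ended groups]{A parity proof that
one-ended finitely presented groups have asymptotic dimension at least two}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that no one-ended finitely presented group has
asymptotic dimension less than $2$. It consists of counting, modulo $2$,
the times that a single path crosses the boundary of a finite set.
\end{abstract}

\maketitle

\section{Introduction}

Asymptotic dimension, a quasi-isometry invariant due to Gromov \cite{Gro},
measures how much the sets of a uniformly bounded cover must overlap at
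large scales. This note gives a new proof of the main theorem of Gentimis
\cite{Gen}.

\begin{thm1}
Every one-ended finitely presented group $G$ satisfies $\asdim G\geq 2$.
\end{thm1}

Together with Dunwoody's accessibility theorem, the argument also yields
the corollary drawn in \cite{Gen}.

\begin{thm2}
Every finitely presented group of asymptotic dimension $1$ is virtually free.
\end{thm2}

These results were found independently by Januszkiewicz and
\'Swi\c{a}tkowski \cite{JS}, and they have been reproved several times.
Gentimis closes up a segment of a bi-infinite geodesic by a detour, and
studies an extremal region in a van Kampen diagram for the resulting loop.
Fujiwara and Whyte \cite{FW} pass to a space with $H_1=0$, fill such a loop
by a surface, and apply a covering lemma from classical dimension theory.
Benjamini and Georgakopoulos \cite{BG} start from the same kind of loop and
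build a nested sequence of monochromatic components, applying a
connectivity lemma for boundaries at each step. Cencelj, Dydak, Vavpeti\v{c}
and Virk \cite{CDVV} factor maps between Rips complexes through trees, and
Antol\'{\i}n \cite{Ant} goes through triangulations of closed paths. See
also \cite[Theorem 66]{BD}.

The proof below needs no geodesic, filling, tree or connectivity lemma, and
it makes no induction or extremal choice. We take one finite set and sort
its boundary edges into small classes. Any path that leaves the set for
good crosses some class an odd number of times. One-endedness lets us
return around that class, and the relators forbid the loop so obtained. The
only other ingredients are two standard observations, proved here as
Lemmas 1 and 2.

Testing a set of edges modulo $2$ against short generating cycles is not a
new device. Tim\'ar \cite{Tim} uses it to show that minimal cutsets are
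coarsely connected, a result that goes back to Babson and Benjamini
\cite{BB}, and a similar count underlies Sperner's lemma. The closest
earlier proofs of Theorem 1 are those of \cite{FW} and \cite{BG}. What we
add is the choice of the edges to be counted, which gives the contradiction
in one step.

\section{Preliminaries}

\textbf{Graphs.}
The edges of a graph have length $1$, and $B(x,r)$ is the set of vertices
at distance at most $r$ from $x$. Paths are finite edge paths, and a
\textit{loop} is a closed path. A path \textit{crosses} a set $E$ of edges
$k$ times if exactly $k$ of its steps run along edges of $E$, in either
direction.

\medskip

\textbf{Groups.}
Throughout, $G$ is a group with a finite presentation and $\Gamma$ is the
corresponding Cayley graph, on which $G$ acts by left translations. A
\textit{relator loop} is a loop in $\Gamma$, based at any vertex, whose
label is a defining relator. The group is \textit{one-ended} if deleting
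any finite set of vertices from $\Gamma$ leaves exactly one infinite
component. In particular, a one-ended group is infinite.

\medskip

\textbf{Asymptotic Dimension.}
We use the definition by multiplicity.

\begin{definition}
A metric space $X$ has $\asdim X\leq n$ if, for each $r>0$, it has a cover
by sets of uniformly bounded diameter such that every ball of radius $r$
meets at most $n+1$ of them.
\end{definition}

By keeping each point in just one of the sets that contain it, we may take
the cover to be a partition. We call its members \textit{parts}. For a
group we use the word metric; the dimension does not depend on the finite
generating set.

\section{Main Theorem}

The first lemma expresses that the relators present $G$, and the second
that $G$ has one end.

\begin{lem1}
If some loop in $\Gamma$ crosses a set $E$ of edges an odd number of times,
then so does some relator loop.
\end{lem1}

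\begin{proof}
The label of the loop is freely equal to a product of words
$ur^{\pm1}u^{-1}$ with $r$ a relator. Inserting or cancelling a pair of
inverse letters changes the number of crossings by $0$ or $2$, so we may
assume that the label is this product. Each path labelled $u$ is then run
once in each direction, and what remains are relator loops and their
reverses. One of these must contribute an odd number.
\end{proof}

\begin{lem2}
Let $G$ be one-ended. For each $D\geq 0$ there is an $R\geq D$ such that,
for every vertex $q$, any two vertices outside $B(q,R)$ are joined by a
path avoiding $B(q,D)$.
\end{lem2}

\begin{proof}
After a translation, $q=1$. The graph $\Gamma-B(1,D)$ has finitely many
components, since each contains a neighbour of the finite set $B(1,D)$.
Only one is infinite. Take $R\geq D$ so large that $B(1,R)$ contains all
the others.
\end{proof}

\begin{thm1}
Every one-ended finitely presented group $G$ satisfies $\asdim G\geq 2$.
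\end{thm1}

\begin{proof}
Suppose that $\asdim G\leq 1$. Taking $r$ larger than the lengths of the
relators, we get a partition of $G$ into parts of diameter at most some $D$
such that every relator loop meets at most two parts. Let $R$ be given by
Lemma 2, and let $W$ be the union of the parts that meet $B(1,R)$. For each
part $Q$ outside $W$, let $E_Q$ be the set of edges between $W$ and $Q$.
These sets partition the edges with exactly one end in $W$.

As $W$ is bounded, there is a vertex $y$ with $d(y,W)>R+1$. Take any path
$\gamma$ from $1$ to $y$. It starts in $W$ and ends outside $W$, so it
crosses some $E_Q$ an odd number of times. Let $q\in Q$ be an end of an
edge of $\gamma$ in $E_Q$. Then $d(q,1)>R$ because $q\notin W$, and
$d(q,y)>R$ because $q$ is adjacent to $W$. By Lemma 2 we can return from
$y$ to $1$ avoiding $B(q,D)$, and hence avoiding $Q$. The resulting loop
crosses $E_Q$ an odd number of times. By Lemma 1, so does some relator
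loop.

This relator loop meets $Q$ and a part inside $W$, so it meets no other
part. It therefore crosses $E_Q$ exactly when it enters or leaves $Q$. That
happens an even number of times, a contradiction.
\end{proof}

\begin{remark}
The proof applies word for word to any unbounded connected graph that
satisfies the conclusions of the two lemmas, with any family of loops of
bounded length as the relator loops. This includes the $1$-skeleton of a
uniformly one-ended simply connected simplicial complex, a case noted in
\cite{Gen}. There Lemma 1 holds with the boundaries of triangles. Lemma 2
holds because, in the complement of a ball of fixed radius about $q$, all
points far enough from $q$ lie in the unique component of large diameter.
\end{remark}

For Theorem 2 we quote two classical results. Neither was used above.

\begin{thm}[Stallings \cite{Sta}, Dunwoody \cite{Dun}]
Every finitely presented group is the fundamental group of a finite graph
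of groups with finite edge groups, in which each vertex group is finitely
generated and is either finite or one-ended.
\end{thm}

\begin{thm}[Karrass--Pietrowski--Solitar \cite{KPS}]
The fundamental group of a finite graph of finite groups is virtually free.
\end{thm}

\begin{thm2}
Every finitely presented group of asymptotic dimension $1$ is virtually free.
\end{thm2}

\begin{proof}
By these two theorems it suffices to show that such a group $G$ has no
finitely generated one-ended subgroup $H$. Suppose that it has one. Choose
a finite presentation of $G$ whose generators include a generating set of
$H$, so that the Cayley graph $\Gamma_H$ of $H$ is a subgraph of $\Gamma$.
We continue to measure distances in $\Gamma$.

Deleting the finite set $H\cap B(1,D)$ from $\Gamma_H$ leaves finitely many
components, only one of them infinite. As before, this gives the conclusion
of Lemma 2 whenever $q$ and the two vertices to be joined lie in $H$. Now
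repeat the proof of Theorem 1, choosing $y$ in the infinite set $H$ and
$\gamma$ in $\Gamma_H$. The vertex $q$ lies on $\gamma$, hence in $H$, so
we reach the same contradiction.
\end{proof}

Finite generation would not suffice here: the lamplighter group
$\mathbb Z_2\wr\mathbb Z$ has asymptotic dimension $1$ but no free subgroup
of finite index \cite{Gen,FW}.

\begin{thebibliography}{99}

\bibitem{Ant}
Y. Antol\'{\i}n, \emph{On Cayley graphs of virtually free groups},
Groups Complex. Cryptol. \textbf{3} (2011), 301--327.

\bibitem{BB}
E. Babson and I. Benjamini, \emph{Cut sets and normed cohomology with
applications to percolation}, Proc. Amer. Math. Soc. \textbf{127} (1999),
589--597.

\bibitem{BD}
G. Bell and A. Dranishnikov, \emph{Asymptotic dimension},
arXiv:math/0703766.

\bibitem{BG}
I. Benjamini and A. Georgakopoulos, \emph{Triangulations of uniform
subquadratic growth are quasi-trees}, arXiv:2106.06443.

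\bibitem{CDVV}
M. Cencelj, J. Dydak, A. Vavpeti\v{c} and \v{Z}. Virk, \emph{A
combinatorial approach to coarse geometry}, arXiv:0906.1372.

\bibitem{Dun}
M. J. Dunwoody, \emph{The accessibility of finitely presented groups},
Invent. Math. \textbf{81} (1985), 449--457.

\bibitem{FW}
K. Fujiwara and K. Whyte, \emph{A note on spaces of asymptotic dimension
one}, Algebr. Geom. Topol. \textbf{7} (2007), 1063--1070.

\bibitem{Gen}
T. Gentimis, \emph{Asymptotic dimension of finitely presented groups},
Proc. Amer. Math. Soc. \textbf{136} (2008), 4103--4110.

\bibitem{Gro}
M. Gromov, \emph{Asymptotic invariants of infinite groups}, Geometric Group
Theory, Vol.~2, London Math. Soc. Lecture Note Ser. \textbf{182}, Cambridge
Univ. Press, 1993.

\bibitem{JS}
T. Januszkiewicz and J. \'Swi\c{a}tkowski, \emph{Filling invariants of
systolic complexes and groups}, Geom. Topol. \textbf{11} (2007), 727--758.

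\bibitem{KPS}
A. Karrass, A. Pietrowski and D. Solitar, \emph{Finite and infinite cyclic
extensions of free groups}, J. Austral. Math. Soc. \textbf{16} (1973),
458--466.

\bibitem{Sta}
J. Stallings, \emph{Group theory and three-dimensional manifolds}, Yale
Univ. Press, 1971.

\bibitem{Tim}
\'A. Tim\'ar, \emph{Cutsets in infinite graphs}, Combin. Probab. Comput.
\textbf{16} (2007), 159--166.

\end{thebibliography}

\end{document}
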